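\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp deviation of the most probable distribution from the Boltzmann distribution for incommensurate energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most probable distribution of $N$ Boltzmann particles is studied with exact factorials and integer occupation numbers. For every incommensurate spectrum of finite rank, which includes harmonic traps and rectangular boxes, its worst-case distance from the Boltzmann distribution is determined up to constant factors. The distance is of order $N^{1/3}$ particles in a trap with frequency ratio $\sqrt2$, and no choice of Lagrange multipliers or finite differences reduces this order. For a random spectrum with Weyl exponent $d$, the logarithm of the distance is asymptotic to an explicit multiple of $(\ln N)^{1/(d+1)}$.
\end{abstract}
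\maketitle

\section{Introduction}

The Boltzmann distribution is usually introduced as the set of occupation numbers that has the most microstates. The textbook argument \cite{pathria} treats these integers as real variables and uses Stirling's approximation, so it does not tell us how far its answer lies from the true maximum. We first recall the problem.

Consider $N$ noninteracting particles on finitely or infinitely many levels $\varepsilon_i$ with degeneracies $g_i$. Choose the origin and unit of energy so that the two lowest levels are $\varepsilon_0=0$ and $\varepsilon_1=1$. We assume that, for some $d>0$,
\begin{equation}
\sum_{\varepsilon_i\le\varepsilon}g_i\le C(1+\varepsilon)^d. \label{weyl}
\end{equation}
A distribution $n=\{n_i\}$ consists of nonnegative integers with sum $N$. Its weight and energy are
\begin{equation}
\Omega(n)=\prod_i\frac{g_i^{n_i}}{n_i!},\qquad H(n)=\sum_i n_i\varepsilon_i .
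\end{equation}
A \emph{most probable distribution} $n^*$ at energy $E$ is any maximizer of $\Omega$ subject to $H(n)\le E$.

Some tolerance in the energy is necessary. If the excited levels are rationally independent, the equation $H(n)=E$ has at most one solution, and nothing is left to maximize. For the spectra of sections IV and V we shall find $E-H(n^*)\to0$, so a shell $E-\Delta\le H\le E$ of any fixed width gives the same $n^*$ for large $N$. Moreover, $n^*$ maximizes $\Omega$ at the sharp energy $H(n^*)$, so our lower bounds also give counterexamples to exactness under an equality constraint.

Fix $\beta>0$ and put
\begin{equation}
p_i=\frac{g_ie^{-\beta\varepsilon_i}}{Z(\beta)},\qquad u=\sum_ip_i\varepsilon_i,\qquad x_i=Np_i=g_ie^{-\alpha-\beta\varepsilon_i},
\end{equation}
where $Z$ is the one-particle partition function. We take $E$ in the window $W=[Nu,Nu+1]$.

Stirling's approximation gives $n_i^*\approx x_i$. Better approximations, or the digamma function, give approximately $x_i-1/2$ \cite{menon,niven,kakorin}. Liu \cite{liu} removed the $-1/2$ by selecting the backward difference of $\ln n!$, concluded that $n_i^*=x_i$ exactly, and developed this selection rule further in \cite{liu2}. The forward and backward differences, their mean, and the digamma equation all give values in $[x_i-1,x_i]$. We can therefore test all of them at once, with freely fitted multipliers, through
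\begin{equation}
D(n)=\inf_{\alpha',\beta'}\ \sup_i\left|n_i-g_ie^{-\alpha'-\beta'\varepsilon_i}\right| .
\end{equation}
If any of these formulas were correct up to rounding, $D(n^*)$ would be bounded.

The closest rigorous results concern finitely many levels. The maximum probability theorem gives $n^*-x=o(N)$ \cite{grendar}. Explicit concentration bounds \cite{og} describe the bulk of the microstates, which is spread over distances of order $\sqrt N$. Proximity theorems of integer programming \cite{ip} require integer coefficients, hence commensurate levels. We know of no earlier determination of the order of $D(n^*)$ for incommensurate levels.

We show that this order is an arithmetic property of the spectrum. Let $\|y\|$ be the distance from $y$ to the nearest integer, and define
\begin{equation}
\rho(q)^2=\sum_ip_i\|q\varepsilon_i\|^2,\qquad
R=\max_{q=1,2,\dots}\left(\rho(q)^2+\frac qN\right)^{-1/2}. \label{R}
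\end{equation}
Note that $R\le\sqrt N$. Our main result is that, for every incommensurate spectrum of finite rank, the largest value of $D(n^*)$ in $W$ is of exact order $R$.

In section II we replace the variational equation by an exact identity. In section III we derive an upper bound for every spectrum. In section IV we prove the matching lower bound for finite rank and evaluate $R$. Section V treats random spectra, and section VI concludes.

Throughout, $N$ is sufficiently large. Positive constants $c,C$ may depend on the spectrum, on $\beta$ and on fixed exponents, but not on $N$ or $E$. The symbol $\asymp$ means equality up to such constants.

\section{Exact entropy loss and the meaning of the $-1/2$ term}

For $s\ge0$ write $|z|_s=\sum_i(1+\varepsilon_i)^s|z_i|$. By (\ref{weyl}), the sum $\sum_i(1+\varepsilon_i)^sp_i^\theta$ converges for every $\theta>0$. We also have
\begin{equation}
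\sum_i(1+\varepsilon_i)^s\min(1,yp_i)\le C(\ln y)^{d+s}\qquad(y\ge2). \label{tail}
\end{equation}
To see this, use (\ref{weyl}) for $\varepsilon_i\le(2/\beta)\ln y$, and $yp_i\le g_ie^{-\beta\varepsilon_i/2}$ for the other levels. In particular, the integers $m_i=\lfloor x_i\rfloor$ satisfy $|m-x|_s\le C(\ln N)^{d+s}$.

The Poisson weight $x_i^k/k!$ is largest at $k=m_i$. Using this fact together with Lagrange multipliers is classical \cite{finucan,everett}. The logarithm of the weight falls short of its maximum by
\begin{equation}
\ell_i(k)=\sum_{\min(k,m_i)<j\le\max(k,m_i)}\left|\ln\frac j{x_i}\right| . \label{loss}
\end{equation}
Put $\Gamma(n)=\sum_i\ell_i(n_i)$. Substituting $g_i=x_ie^{\alpha+\beta\varepsilon_i}$ gives the identity
\begin{equation}
\ln\Omega(n)=\alpha N+\beta E+\sum_i\ln\frac{x_i^{m_i}}{m_i!}-G_E(n),\qquad
G_E(n)=\beta\,(E-H(n))+\Gamma(n). \label{G}
\end{equation}
Thus $n^*$ minimizes $G_E$, a sum of two nonnegative terms. The first is the cost of unused energy, and the second is the cost of departing from $m$.

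Each term of (\ref{loss}) lies between $|j-x_i|/\max(j,x_i)$ and $|j-x_i|/\min(j,x_i)$. Summing, we find
\begin{equation}
\ell_i(m_i+z)\le\frac{2z^2}{x_i}\quad\left(|z|\le \frac{x_i}2\right),\qquad
\ell_i(k)\ge\frac{(|k-x_i|-1)_+^2}{2(x_i+|k-x_i|)}, \label{quad}
\end{equation}
where $y_+=\max(y,0)$.

Suppose that $\Gamma(n)\le\eta$, with $\eta$ bounded by a constant. By (\ref{loss}),
\begin{equation}
n_i=\lfloor x_i\rfloor\quad\text{unless }|\ln(x_i/k)|\le\eta\text{ for some integer }k\ge1. \label{floor}
\end{equation}
The second inequality in (\ref{quad}) gives $|n_i-x_i|\le C(\sqrt{\eta x_i}+1)$, and (\ref{floor}) gives $n_i=0$ when $x_i<e^{-\eta}$. Together with (\ref{tail}), these yield
\begin{equation}
|n_i-x_i|\le C\left(\sqrt{\eta x_i}+\min(1,x_i)\right),\qquad
|n-x|_s\le C\left(\sqrt{\eta N}+(\ln N)^{d+s}\right). \label{point}
\end{equation}

Equation (\ref{floor}) explains the $-1/2$ term. On levels with $x_i\ll1/\eta$ the occupation is the integer part of $x_i$, apart from near ties, and $-1/2$ is the mean of $\lfloor x\rfloor-x$ over a unit interval. The high levels are empty, so no negative tail arises.

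We also need distributions for which $\Gamma$ is small.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $(\ln N)^{d+1}\le A\le c\sqrt N$. Let $n$ be a finitely supported integer sequence with}
\[
\sum_in_i=N,\qquad|H(n)-Nu|\le2,\qquad\sum_{i\ge2}\frac{(n_i-m_i)^2}{p_i}\le A^2 .
\]
\emph{Then all $n_i\ge0$, and $\Gamma(n)\le CA^2/N$.}

\emph{Proof.} Put $z=n-m$. The Cauchy--Schwarz inequality gives $\sum_{i\ge2}(1+\varepsilon_i)|z_i|\le CA$, and we also have $|m-x|_1\le CA$. The energy condition now gives $|z_1|\le CA$, and the number condition gives $|z_0|\le CA$. Hence $\sum_{i\ge0}z_i^2/p_i\le CA^2$.

Since $z_i$ is an integer, $|z_i|\le z_i^2\le CA^2p_i\le x_i/2$ when $c$ is small. If $z_i\ne0$, then $x_i\ge2$ and $m_i\ge x_i/2$, so $n_i\ge0$. The bound on $\Gamma$ follows from (\ref{quad}). $\square$

\medskip
For example, keep $n_i=m_i$ for $i\ge2$, choose $n_1$ so that $0\le E-H(n)<1$, and let $n_0$ fix the particle number. Lemma 1 then shows that
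\begin{equation}
G_E(n^*)\le C,\qquad |H(n^*)-Nu|\le C\qquad(E\in W). \label{crude}
\end{equation}

\section{Upper bound on the deviation for an arbitrary spectrum}

We first show that $R$ exceeds every power of $\ln N$. For $M\ge2$ put
\begin{equation}
\Phi(M)=\sum_i\ln\lceil M\sqrt{p_i}\,\rceil .
\end{equation}
By (\ref{tail}), at most $C(\ln M)^d$ terms are nonzero, so $\Phi(M)\le C(\ln M)^{d+1}$. Dirichlet's box principle gives an integer $1\le q\le e^{\Phi(M)}$ with $\|q\varepsilon_i\|\le1/\lceil M\sqrt{p_i}\rceil$ for all $i$. For this $q$,
\[
\rho(q)^2\le\sum_i\min(p_i,M^{-2})\le CM^{-2}(\ln M)^d .
\]
Therefore
\begin{equation}
R\ge cM(\ln M)^{-d/2}\qquad\text{whenever }M^2e^{\Phi(M)}\le N. \label{dir}
\end{equation}
In particular $\ln R\ge c(\ln N)^{1/(d+1)}$. Powers of $\ln N$ are thus negligible against any positive power of $R$, and we use this freely below.

To improve (\ref{crude}) we must spend the unused energy while moving few particles. The next lemma is a form of Khintchine's transference principle \cite{cassels}. The use of Poisson summation for this purpose, and the type of test function, are borrowed from the geometry of numbers \cite{bana,ce}.

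\medskip\noindent\textbf{Lemma 2.} \emph{Let $J$ be a finite set of indices $i\ge2$, let $L=|J|+1$, and let $Q>0$ and $A_i>0$. Suppose that for each integer $1\le q<Q$ some $i\in J$ has $A_i\|q\varepsilon_i\|\ge1$. Then for every real $h$ there are integers $z_1$ and $z_i$, $i\in J$, with}
\begin{equation}
\sum_{i\in J}\frac{z_i^2}{A_i^2}+Q^2\Big(z_1+\sum_{i\in J}z_i\varepsilon_i-h\Big)^2\le C_1^2L, \label{cover}
\end{equation}
\emph{where $C_1$ is an absolute constant.}

\emph{Proof.} Indices with $A_i<1$ play no part in the hypothesis. We set $z_i=0$ for them and remove them from $J$, which only decreases $L$. The vectors
\[
\Big((z_i/A_i)_{i\in J},\ Q\big(z_1+\textstyle\sum_Jz_i\varepsilon_i\big)\Big)
\]
form a lattice $\Lambda\subset\mathbb R^L$. Its dual consists of the vectors $\big((A_i(k_i-q\varepsilon_i))_{i\in J},\,q/Q\big)$ with $k_i,q$ integers. No nonzero dual vector lies in $(-1,1)^L$. For $q=0$ this follows from $A_i\ge1$, for $0<|q|<Q$ from the hypothesis, and for $|q|\ge Q$ from the last coordinate.

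Fix a smooth even real function $\varphi$ supported in $(-1/2,1/2)$ with $\int\varphi^2=1$. Then $|\hat\varphi|^2$ is a probability density, with variance $\sigma^2$, say. The Schwartz function
\[
F(y)=(2\sigma^2L-|y|^2)\prod_{k=1}^L|\hat\varphi(y_k)|^2
\]
has integral $\sigma^2L>0$, and its Fourier transform is supported in $(-1,1)^L$. In Poisson's formula for $\sum_{y\in\Lambda}F(y-y_0)$ only the zero frequency survives, so this sum is positive for every $y_0$. Hence some $y\in\Lambda$ has $|y-y_0|^2<2\sigma^2L$. Take $y_0=(0,Qh)$. $\square$

\medskip
Now choose a finite set $J$ of indices $i\ge2$ such that
\begin{equation}
\rho(q)^2\le C\sum_{i\in J}p_i\|q\varepsilon_i\|^2+\frac1{4R^2}\qquad\text{for all }q. \label{J}
\end{equation}
Levels $0$ and $1$ do not contribute to $\rho$. By (\ref{tail}), the choice $J=\{i\ge2:R^3p_i\ge1\}$ is therefore always possible, and it has $L\le C(\ln R)^d$. From here on put
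\[
A=\min(LR,\sqrt N)\ge R .
\]

\medskip\noindent\textbf{Theorem 1.} \emph{For every $E\in W$ and every most probable distribution,}
\begin{equation}
G_E(n^*)\le CA^2/N,\qquad|n^*-x|_s\le CA. \label{upper}
\end{equation}
\emph{In particular, $D(n^*)\le\sum_i|n_i^*-x_i|\le CR(\ln R)^d$ for every spectrum obeying (\ref{weyl}).}

\emph{Proof.} By (\ref{point}), the first inequality implies the second. By (\ref{crude}), we may assume $LR\le c\sqrt N$ with $c$ small.

Put $Q=N/(2R^2)$. For $1\le q<Q$, definition (\ref{R}) gives $\rho(q)^2\ge1/(2R^2)$, and (\ref{J}) then gives $\sum_Jp_i\|q\varepsilon_i\|^2\ge c/R^2$. So Lemma 2 applies with $A_i=CR\sqrt{Lp_i}$. Take $h=E-H(m)-C_1\sqrt L/Q$. Set $n=m+z$, where $z_0$ fixes the particle number and the remaining $z_i$ vanish. By (\ref{cover}),
\[
0\le E-H(n)\le\frac{4C_1\sqrt L\,R^2}{N}\le1,\qquad\sum_{i\ge2}\frac{z_i^2}{p_i}\le CL^2R^2 .
\]
Lemma 1 shows that $n$ is admissible and that $G_E(n)\le CL^2R^2/N$. Finally, $G_E(n^*)\le G_E(n)$. $\square$

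\section{Why no choice of the multipliers removes the deviation}

A distribution far from $x$ might still be close to a Boltzmann distribution with other multipliers. We exclude this first, for any spectrum.

\medskip\noindent\textbf{Lemma 3.} \emph{For $E\in W$, every most probable distribution satisfies}
\begin{equation}
|n^*-x|_s\le C\sqrt{(D(n^*)+1)A}. \label{refit}
\end{equation}

\emph{Proof.} Put $D=D(n^*)$ and $B=\sqrt{(D+1)A}$. Choose $x_i'=x_ie^{-\xi-\zeta\varepsilon_i}$ with $\sup_i|n_i^*-x_i'|\le D+1$, and put $\tau=N(|\xi|+|\zeta|)$. Theorem 1 gives $|x_i'-x_i|\le CA$. Applied to $i=0,1$, this gives $\tau\le CA\le C\sqrt N$. Since $p_i$ decays exponentially in $\varepsilon_i$, Taylor's formula yields, uniformly in $i$,
\begin{equation}
x_i'-x_i=-Np_i(\xi+\zeta\varepsilon_i)+O(\sqrt{p_i}),\qquad|x_i'-x_i|\le C\tau\sqrt{p_i}. \label{taylor}
\end{equation}
Combining this with (\ref{point}) and (\ref{upper}), we get
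\[
|n_i^*-x_i'|\le\min(D+1,CA\sqrt{p_i})+C\min(1,x_i)\le CBp_i^{1/4}+C\min(1,x_i).
\]
Thus $|n^*-x'|_s\le CB$ for each fixed $s$.

The sequences $n^*$ and $x$ have the same particle number, and by (\ref{crude}) their energies differ by $O(1)$. Hence $\sum_i(x_i'-x_i)$ and $\sum_i\varepsilon_i(x_i'-x_i)$ are $O(B)$. The matrix $\sum_ip_i(1,\varepsilon_i)^{\mathsf T}(1,\varepsilon_i)$ is positive definite, so (\ref{taylor}) forces $\tau\le CB$. Then $|x'-x|_s\le CB$, and (\ref{refit}) follows. $\square$

\medskip
We say that the spectrum has \emph{finite rank} $r$ if the additive group generated by the levels has a basis $\omega=(\omega_1,\dots,\omega_r)$ and, for some $s$,
\[
\varepsilon_i=a_i\cdot\omega,\qquad a_i\in\mathbb Z^r,\qquad|a_i|\le C(1+\varepsilon_i)^s .
\]
Every finite spectrum, harmonic trap and rectangular box has finite rank. The levels are incommensurate when $r\ge2$, which we assume for the rest of this section.

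Fix a finite set $J$ such that $\varepsilon_1$ and the $\varepsilon_j$, $j\in J$, generate the group. Every level is an integer combination of these generators with coefficients $O((1+\varepsilon_i)^s)$. It follows that
\begin{equation}
\rho(q)\asymp\max_{j\in J}\|q\varepsilon_j\|\asymp\max_k\|q\omega_k\|>0,\qquad
\|q\varepsilon_i\|\le C(1+\varepsilon_i)^s\rho(q). \label{comp}
\end{equation}
So (\ref{J}) holds for this fixed $J$, and $A\asymp R$. Also $N/R^2=\min_q(N\rho(q)^2+q)\to\infty$, so $R=o(\sqrt N)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the spectrum have finite rank $r\ge2$. For all large $N$:}

\emph{(a) For every $E\in W$, every most probable distribution has $D(n^*)\le\sum_i|n_i^*-x_i|\le CR$.}

\emph{(b) For some $E\in W$, every most probable distribution has $D(n^*)\ge cR$.}

\emph{(c) For $1/R\le\delta\le1$, the energies $E\in W$ at which some most probable distribution has $D(n^*)\le\delta R$ have total length at most $C\delta^{(r-1)/2}R^{r+1}/N$.}

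\emph{Proof.} Part (a) is Theorem 1 with $A\asymp R$.

For (b), let $q$ attain the maximum in (\ref{R}), and write $\rho=\rho(q)$. Then $0<\rho\le1/R$ and $q\le N/R^2$. Write $q\varepsilon_i=k_i+w_i$ with $k_i$ a nearest integer, so that $w_0=w_1=0$. By (\ref{comp}), some $j\in J$ has $|w_j|\ge c\rho$.

Let $\kappa>0$ be a small constant and $K=\lfloor\kappa R\rfloor$. Define $n'$ by
\[
n_j'=m_j-K\,\mathrm{sgn}\,w_j,\qquad n_i'=m_i\quad(i\ge2,\ i\ne j).
\]
Choose $n_1'$ so that $H(n')\in W$, and $n_0'$ so that the sum is $N$. Take $E=H(n')$. By Lemma 1, every most probable distribution at this energy has
\[
G_E(n^*)\le\Gamma(n')\le C\kappa^2R^2/N .
\]
Applying (\ref{point}) to $n^*$ and to $n'$ gives $|n^*-n'|_s\le C\kappa R$. With (\ref{comp}) we obtain
\[
0\le q(E-H(n^*))\le C\kappa^2,\qquad|w\cdot(n^*-n')|\le C\kappa ,
\]
where $C$ is independent of $\kappa$ once $N$ is large enough.

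Now consider the identity
\[
k\cdot(n^*-n')=q(H(n^*)-E)-w\cdot(n^*-n').
\]
Its left side is an integer. Fix $\kappa$ so small that its right side has modulus below one. Both sides then vanish, and $H(n^*)\le E$ becomes $w\cdot(n^*-n')\le0$. Consequently
\[
w\cdot(n^*-m)\le w\cdot(n'-m)=-K|w_j|\le-cK\rho .
\]
By (\ref{comp}), the left side has modulus at most $C\rho|n^*-m|_s$. Hence $|n^*-m|_s\ge cK$, and so $|n^*-x|_s\ge cR$. Lemma 3 gives $D(n^*)\ge cR$.

For (c), suppose that $D(n^*)\le\delta R$. By Lemma 3, the integer vector $\sum_in_i^*a_i$ lies within $C\sqrt\delta R$ of $\sum_ix_ia_i$. Its scalar product with $\omega$ is $H(n^*)=Nu+O(1)$. Once $r-1$ of its coordinates are chosen, the last has $O(1)$ possible values. Thus $H(n^*)$ takes at most $C(\sqrt\delta R)^{r-1}$ values. By (\ref{upper}), $E$ lies within $CR^2/N$ of one of them. $\square$

\medskip
It remains to evaluate $R$. The rational elements of the group form a direct summand $b^{-1}\mathbb Z$, with $b$ a positive integer, so we may take $\omega_1=1/b$. Apply Dirichlet's theorem to $b\omega_2,\dots,b\omega_r$. For each integer $M\ge1$ it gives a multiple $q\le bM^{r-1}$ of $b$ with $\rho(q)\le C/M$. Taking $M=\lceil N^{1/(r+1)}\rceil$, we find
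\begin{equation}
R\ge cN^{1/(r+1)}. \label{power}
\end{equation}
Thus the worst-case deviation grows at least as a power of $N$ for \emph{every} incommensurate spectrum of finite rank.

Introduce the exponent of simultaneous approximation,
\[
\lambda=\limsup_{q\to\infty}\frac{-\ln\max_k\|q\omega_k\|}{\ln q}\in\left[\frac1{r-1},\infty\right].
\]
If $\mu>\lambda$, then $\rho(q)\ge cq^{-\mu}$ for all $q$, and (\ref{R}) gives $R\le CN^{\mu/(2\mu+1)}$. If $0<\mu<\lambda$, then $\rho(q)\le q^{-\mu}$ for infinitely many $q$, and $N=\lceil q^{2\mu+1}\rceil$ gives $R\ge q^\mu/\sqrt2$. By Theorem 2, therefore,
\begin{equation}
\limsup_{N\to\infty}\frac{\ln\max_{E\in W}D(n^*)}{\ln N}=\frac\lambda{2\lambda+1}, \label{exponent}
\end{equation}
where the right side means $1/2$ if $\lambda=\infty$.

Two classical facts \cite{cassels,schmidt} make this explicit. First, $\lambda=1/(r-1)$ for almost all $(\omega_2,\dots,\omega_r)$ and, by Schmidt's theorem, whenever these numbers are algebraic. Then $R=N^{1/(r+1)+o(1)}$. Parts (a) and (c) give
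\begin{equation}
D(n^*)=N^{1/(r+1)+o(1)}
\end{equation}
for all $E\in W$ outside a set whose length tends to zero.

Second, if $\omega$ is a basis of a real number field of degree $r$, then $\max_k\|q\omega_k\|\ge cq^{-1/(r-1)}$. In this case $R\asymp N^{1/(r+1)}$, and for each fixed $\delta>0$,
\begin{equation}
\delta N^{1/(r+1)}\le D(n^*)\le CN^{1/(r+1)}
\end{equation}
outside a set of energies of length $O(\delta^{(r-1)/2})$. The deviation is thus of order $N^{1/3}$ in a trap with frequencies $1:\sqrt2$, and of order $N^{1/4}$ for frequencies $1:2^{1/3}:2^{2/3}$.

\section{Appearance of a slower growth law for a random spectrum}

The levels of a generic integrable system are commonly modeled as uncorrelated \cite{bt}, and such a spectrum has infinite rank. Keep $\varepsilon_0=0$ and $\varepsilon_1=1$, and take all $g_i=1$. In each interval $(j,j+1)$, $j\ge1$, place $\nu_j$ independent uniform levels, where
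\[
\nu_1+\dots+\nu_j\sim vj^d,\qquad v>0 .
\]
By conditioning on the counts, this covers Poisson spectra whose intensity is constant on each unit interval and whose mean counts have the same growth.

We label the random levels without reordering them, and write $j_i=\lfloor\varepsilon_i\rfloor$. Then $p_i\asymp e^{-\beta j_i}$ with nonrandom constants, and the constants in Theorem 1 and Lemma 3 are nonrandom too. Summation by parts gives
\[
\Phi(M)=\sum_i\left(\ln M-\tfrac12\beta j_i\right)_++O\big((\ln M)^d\big)\sim\frac{v(2/\beta)^d}{d+1}(\ln M)^{d+1}.
\]
Hence, for fixed $t>0$,
\begin{equation}
\Phi(e^{tT})=(t^{d+1}+o(1))\ln N,\qquad\text{where}\quad
T=\left[\frac{d+1}{v}\left(\frac\beta2\right)^d\ln N\right]^{1/(d+1)}. \label{T}
\end{equation}

\medskip\noindent\textbf{Theorem 3.} \emph{Let $E$ be uniform in $W$, given the spectrum. For any choice of most probable distribution, $\ln R/T\to1$ and $\ln D(n^*)/T\to1$ in probability.}

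\emph{Proof.} We first determine $R$. Equations (\ref{dir}) and (\ref{T}) give $\ln R\ge(1-o(1))T$. Conversely, let $M=e^{tT}$ with $t>1$. If $R\ge M$, some $q\le N$ has $\rho(q)\le1/M$, and hence $\|q\varepsilon_i\|\le Ce^{\beta j_i/2}/M$ for all $i$. For fixed $q$, the numbers $q\varepsilon_i$ with $i\ge2$ are independent and uniform modulo one. So the probability that $R\ge M$ is at most
\[
N\prod_{i\ge2}\min\left(1,Ce^{\beta j_i/2}/M\right)=N^{1-t^{d+1}+o(1)}\to0 .
\]
Thus $\ln R/T$ and $\ln A/T$ tend to one in probability, and Theorem 1 gives the upper bound on $D(n^*)$.

For the lower bound, fix $0<\delta<1/3$. Choose $0<\gamma<\delta$ so small that
\[
\chi=(1+2\gamma)^{d+1}-(\delta+2\gamma)^{d+1}<1,
\]
and put
\[
M_1=e^{(1+\gamma)T},\qquad M_2=e^{(1+2\gamma)T},\qquad B=e^{(1-\delta)T},\qquad\eta=M_1^2/N .
\]
With probability tending to one, $A\le e^{(1+\gamma/2)T}$. On this event $G_E(n^*)\le\eta$ for all $E\in W$.

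Call a level sparse if $M_2^2p_i\le1$. By (\ref{floor}), a sparse level has $n_i^*=m_i$ unless $|\ln(x_i/k)|\le\eta$ for some integer $1\le k\le2N/M_2^2$. Such a near tie is possible only for the $O((\ln N)^d)$ indices with $j_i\le\beta^{-1}\ln(2N)$. With the other levels fixed,
\[
\frac{\partial\ln x_i}{\partial\varepsilon_i}=-\beta(1-p_i)\le-\frac\beta2 ,
\]
so each pair $(i,k)$ gives a near tie with probability $O(\eta)$. The total probability is $O((\ln N)^de^{-2\gamma T})\to0$. We may therefore assume that $n_i^*=m_i$ on all sparse levels, for all $E\in W$.

Now suppose that $D(n^*)\le e^{(1-3\delta)T}$. Lemma 3 gives $|n^*-x|_0\le B$. Together with (\ref{point}), this leaves at most $C\min(B,M_2\sqrt{p_i})$ values for $n_i^*$ on each of the $O(T^d)$ levels that are not sparse. The logarithm of the number of possible $n^*$ is then at most
\[
\Phi(M_2)-\Phi(M_2/B)+O(T^d)=(\chi+o(1))\ln N .
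\]
Each of them can be most probable only when $0\le E-H(n^*)\le\eta/\beta=N^{-1+o(1)}$. These energies have total length at most $N^{\chi-1+o(1)}\to0$. Since $\delta$ is arbitrary, the theorem follows. $\square$

\medskip
For random levels of unit mean spacing we have $d=v=1$, and the result reads
\begin{equation}
D(n^*)=\exp\left[(1+o(1))\sqrt{\beta\ln N}\right].
\end{equation}

\section{Conclusions and discussions}

The integer maximum balances the cost of unused energy against the cost of rearranging particles to use it. For incommensurate spectra of finite rank, this balance produces a worst-case deviation of exact order $R$, with $cN^{1/(r+1)}\le R=o(\sqrt N)$. For random spectra the deviation exceeds every power of $\ln N$ but stays below every power of $N$. In both cases, neither the formula $n_i^*=g_ie^{-\alpha-\beta\varepsilon_i}$ of \cite{liu,liu2} nor any bounded correction of it gives the maximum. The deviation is nevertheless smaller than the thermal scale $\sqrt N$, and the canonical mean occupations remain exactly $x_i$.

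The scale $R$ has a physical reading. We have
\[
1-\left|\frac{Z(\beta+2\pi\mathrm{i}q)}{Z(\beta)}\right|^2=2\sum_{j,k}p_jp_k\sin^2\!\big(\pi q(\varepsilon_j-\varepsilon_k)\big)\asymp\rho(q)^2 ,
\]
so $R$ is large when the one-particle spectral form factor has an early and nearly complete revival. Similar Diophantine conditions govern the error in the central limit theorem \cite{bobkov}. The scale $N^{1/(r+1)}$ also occurs in the convex hull of the lattice points in an $r$-dimensional ball of radius $N$ \cite{bl}.

For a prescribed spectrum that is not of finite rank, we have proved only the upper bound of Theorem 1. A matching lower bound in that generality, and the limiting distribution of $(n^*-x)/R$, are not addressed here.

\end{document}
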